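# Slow trapping and superdiffusion near Hopf-one accelerator modes of 3D volume-preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** An accelerator mode of a volume-preserving map with two angles and one action can be born in a Hopf-one bifurcation, together with a bubble of invariant tori. Meiss, Miguel, Simó and Vieiro found numerically that orbits outside the bubble have algebraic trapping statistics and diffuse anomalously. We prove results of this kind. In a $C^\infty$-generic family near theirs, uncountably many parameters accumulating at the bifurcation have a bubble and a trapping tail that exceeds any prescribed rate along a sequence of times. The upper diffusion exponent is then $1$. For every $b\in(2,3)$, real-analytic maps arbitrarily close to the bifurcating map have a bubble and satisfy $\sigma_T\ge cT^{2-b/2}$ at all large times. For explicit members of their family we determine the trapping exponent exactly.

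## 1. Introduction

This paper concerns volume-preserving maps (VPM) of $\mathbb T^2\times\mathbb R$, with angles $(x,y)$ and action $z$, that commute with $z\mapsto z+1$ and therefore act on $\mathbb T^3$. A fixed point on $\mathbb T^3$ whose action jumps by a nonzero integer $n$ at each iterate is a *fixed point accelerator mode* (FPAM). Orbits that linger near an FPAM make long flights in $z$. These flights can make the standard deviation $\sigma_T$ of $z_T-z_0$ grow faster than $\sqrt T$.

For area-preserving maps this picture goes back to [Chi79, Kar83, MO86]. Meiss, Miguel, Simó and Vieiro [MMSV] carried it to three dimensions with the family

$$
f_\varepsilon:\quad
\begin{aligned}
x'&=x+\mu\sin 2\pi y+\psi(z'),\\
y'&=y+\nu\sin 2\pi z',\\
z'&=z+\varepsilon(\cos 2\pi x-\beta\sin 2\pi y),
\end{aligned}
\tag{1}
$$

where $\psi$ is a degree-one circle map with $\psi(0)=\psi'(0)=0$. They showed that an FPAM is born at the origin in a Hopf-one bifurcation when $\varepsilon=n$, and they identified the limiting local map. Their simulations show a bubble of invariant tori, a density of trapping times $\mathcal P(t)\sim t^{-b}$ with $2<b<3$, and growth $\sigma_T\sim T^\chi$ with $\chi>\frac12$.

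These statistical conclusions are numerical. So are the other studies of trapping in 3D VPM that we know, which report both power laws [MJM08, DB20] and exponential laws [SZ09, SBM15]. Whether a power law is typical is asked in [Mei15]. Polynomial rates have been proved for systems that are hyperbolic away from a neutral orbit [LM05, Bru19], but those systems have no bubble.

Let $S(T)$ be the volume of the points that stay near the mode for $T$ iterates *and later leave*. The exponent $b$ corresponds to $S(T)\asymp T^{2-b}$. We do three things.

1. *Prove anomalous transport in generic Hopf-one families* (Theorem 1). Given any $r_T\to0$, a generic smooth family near (1) has uncountably many parameters, accumulating at the bifurcation, with a bubble and with $\limsup S(T)/r_T=\infty$. In particular one gets $\limsup\log\sigma_T/\log T=1$. The same holds near any family with a nondegenerate bifurcation of this type whose outgoing orbits escape.

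2. *Obtain algebraic lower bounds at all times for real-analytic maps* (Theorem 2). For each $b\in(2,3)$, the map $f_n$ is a limit of real-analytic VPM with a bubble, $S(T)\ge cT^{2-b}$ and $\sigma_T\ge cT^{2-b/2}$.

3. *Find exact exponents within the family (1)* (Theorem 3 and Proposition 3). If $\psi$ has a zero of order $2j$, then $b=2+1/j$. This holds for all times when $\mu=0$, and up to times of order $1/|\mu|$ otherwise. For the example of [MMSV] at the bifurcation itself, $b=5$.

The main construction produces a very degenerate Hopf-one periodic orbit just inside the boundary of the bubble, and connects it to the outside. It holds a fixed volume for an arbitrarily long time, and the construction can be applied to it again.

Several ingredients are borrowed. Perturbing the integrable Hopf-zero normal form by flat terms is an idea of Broer and Vegter [BV84]. Very degenerate periodic orbits were created in two dimensions in [GTS07, GT10]. The Baire argument is modelled on [New74]. Neutral periodic orbits are a known source of stickiness [AMK06, ACC08], and secondary Hopf-one bifurcations on the core circle of a bubble are described in [DM09].

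Section 2 contains the definitions and §3 the construction. The theorems are stated and proved in §4, and §5 discusses their scope. Two technical lemmas are proved in the appendices.

## 2. Preliminaries

### 2.1 Trapping statistics and diffusion

Let $\mathcal D$ be the space of $C^\infty$ volume- and orientation-preserving diffeomorphisms of $\mathbb T^2\times\mathbb R$ that commute with $z\mapsto z+1$. We use the same letter for a map and its projection to $\mathbb T^3$. The words "close" and "small" refer to the $C^\infty$ topology.

Fix $n\ge1$ and a compact set $W\subset\{|z|\le\frac18\}\subset\mathbb T^3$ whose boundary has zero volume. We only consider maps with $|z'-z-n|<\frac12$ on $W$. An orbit that stays in $W$ up to time $T$ then has $|z_T-z_0-nT|\le\frac14$.

A point *escapes* if some forward iterate lies outside $W$. Put

$$
S_g(T)=\operatorname{vol}\{p:\ g^t(p)\in W\text{ for }0\le t\le T,\ \text{and } p\text{ escapes}\}.
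\tag{2}
$$

Escaping is an open condition on $(g,p)$, and $W$ may be replaced by its interior in the first condition of (2). By Fatou's lemma, $S_g(T)$ is lower semicontinuous in $g$.

Let $\mathcal P(t)$ be the volume of the points that have just entered $W$ and stay exactly $t$ further iterates. Up to normalization, this is the statistic of [MMSV]. Volume preservation gives $S(T)=\sum_{t\ge T}(t-T+1)\mathcal P(t)$, see [Mei97]. Thus $\mathcal P(t)\asymp t^{-b}$ implies $S(T)\asymp T^{2-b}$, and we use the latter as the definition of $b$.

An *ensemble* is an invariant measurable set that contains the escaping points of $W$ and whose mean drift $\bar v=\langle z'-z\rangle$ differs from $n$. The main example is the complement of the set $\mathcal K$ of non-escaping points. For it, $(1-\operatorname{vol}\mathcal K)(\bar v-n)$ equals the net flux minus $n$, and the net flux of (1) is zero.

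We compute $\sigma_T$ with normalized volume on an ensemble. The mean of $z_T-z_0$ is $\bar vT$, so the points counted in (2) give

$$
\sigma_T\ge\big(|n-\bar v|\,T-\tfrac14\big)\sqrt{S(T)}.
\tag{3}
$$

A *bubble* is an invariant solid torus contained in $W$. Let $\mathcal B\subset\mathcal D$ be the interior of the set of maps with a bubble.

### 2.2 The Hopf-one bifurcation

Let $p$ have minimal period $q$ and orbit in $\operatorname{int}W$, and write $G=g^q$. We call $p$ a *Hopf-one point* if its multipliers are $1,\lambda,\bar\lambda$ with $\lambda\notin\mathbb R$. Choose coordinates $(s,w)\in\mathbb R\times\mathbb C$ at $p$ in which $DG(p)=\operatorname{diag}(1,\lambda)$. We write $O_j$ for terms that vanish to order $j$ at $p$.

Since $\lambda\ne\pm1$, adding a quadratic polynomial to $s$ gives a function $L$ with

$$
L\circ G-L=a_1s^2+a_2|w|^2+O_3 .
\tag{4}
$$

The point is *supercritical* if $a_1a_2>0$. We then orient $s$ so that $a_1,a_2>0$. A family $g_\varepsilon$ unfolds $p$ *transversally* if the $s$-component of $\partial_\varepsilon G_\varepsilon(p)$ is nonzero.

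The next definition says that an orbit leaving $p$ gets out of $W$.

**Definition 1.** A supercritical Hopf-one point $p$ is *exposed* if there are a closed ball $N$ and an open ball $N_0$, with $p\in N_0\subset N$, such that:

- $g^i(N)\subset\operatorname{int}W$ for $0\le i\le q$, and the Hessian of $L\circ G-L$ is positive definite on $N$;
- every point of $\partial N_0$ whose backward $G$-orbit stays in $N$ escapes.

**Lemma 1.** *Let $p$ be an exposed supercritical Hopf-one point of $g$.*

*(i) If $\tilde g$ is close to $g$ and has a Hopf-one point $\tilde p$ of period $q$ close to $p$, then $\tilde p$ is supercritical and exposed. It is the only point whose whole $\tilde g^{\,q}$-orbit lies in $N$.*

*(ii) If a family unfolds $p$ transversally, every nearby family has such a point at a nearby parameter, and both depend continuously on the family.*

*Proof.* (i) The coefficients in (4) vary continuously, so we may take $\tilde L$ close to $L$. Then $\tilde L\circ\tilde G-\tilde L$ is strictly convex on $N$ and has its minimum $0$ at $\tilde p$. Hence $\tilde L$ increases strictly along orbits in $N\setminus\{\tilde p\}$, which gives the last assertion. The compact set of points of $\partial N_0$ with backward orbit in $N$ is upper semicontinuous in the map, and escaping is an open condition. So $\tilde p$ is exposed.

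(ii) Transversality and $a_1\ne0$ make the system $G_\varepsilon(p)=p$, $\det(DG_\varepsilon(p)-\mathrm{Id})=0$ nondegenerate in $(p,\varepsilon)$. Apply the implicit function theorem. The other two multipliers remain non-real. ∎

**Lemma 2.** *In (1), let $\psi(z)=O(z^3)$, $\mu\ne0$ and $0<\pi^2n\beta\nu<1$. At $\varepsilon=n$ the origin is a supercritical Hopf-one point, unfolded transversally. It is exposed whenever $W$ is a sufficiently small neighborhood of it.*

*Proof.* The linearized $(y,z)$ dynamics is autonomous, with trace $2-4\pi^2n\beta\nu\in(-2,2)$. So $w$ is a linear function of $(y,z)$. Subtract $n$ from $z'$ and put $s=x+\mu z/(n\beta)$. Then

$$
s'-s=\psi(z')-\frac\mu\beta(1-\cos2\pi x)
=-\frac{2\pi^2\mu}{\beta}\Big(s-\frac{\mu z}{n\beta}\Big)^2+O_3 .
$$

Averaging over rotations of $w$ shows that $a_1$ and $a_2$ are nonzero and have the same sign. Also $\partial_\varepsilon s'=\mu/(n\beta)\neq0$ at the origin. If $W$ is small, $L$ increases strictly on $W\setminus\{0\}$, so no other orbit stays in $W$ in both time directions. ∎

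The lemma covers the example of [MMSV], in which $\psi$ is odd and $(\mu,\nu,\beta)=(0.01,0.24,0.12)$, for $n=1,2,3$.

### 2.3 Integrable models

Write $w=\sqrt{2I}\,e^{i\theta}$, so that the volume element is $ds\,dI\,d\theta$. Consider the divergence-free fields

$$
X=H_I\,\partial_s-H_s\,\partial_I+\Omega(s,I)\,\partial_\theta,\qquad H=I\,h(s,I),
\tag{5}
$$

and let $\Phi_X$ be the time-one map of $X$. The function $H$ is conserved. In a flow box with time coordinate $t$, the volume element is $dH\,dt\,d\theta$.

The following version of the classical normal form [Tak74, Bro81, DM09] is proved in Appendix A.

**Lemma 3.** *Let $p$ be a Hopf-one point with $\lambda$ not a root of unity. There are arbitrarily small perturbations $g\circ K$, with $K$ supported in an arbitrarily small ball around $p$, whose return map near $p$ is $\Phi_X$ in suitable volume-preserving coordinates, with $h$ and $\Omega$ polynomials. Moreover:*

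*(a) if $G=\Phi_{\Omega\partial_\theta}+O_k$ in some volume-preserving coordinates, then $h=O_k$;*

*(b) a given smooth invariant curve tangent to the $s$-direction can be made the axis $w=0$ and kept invariant;*

*(c) $K$ moves points by $O(|(s,w)|^l)$, uniformly in the radius of its support, for any prescribed $l$.*

We also use the KAM theorem for one-action maps. See [CS90, Xia92], and [Yoc92] for Herman's $C^\infty$ version.

> Let $\varpi:[E_1,E_2]\to\mathbb R^2$ be smooth, with $\det(\varpi',\varpi'')\ne0$. Every smooth embedding of $\mathbb T^2\times[E_1,E_2]$ that is sufficiently close to $(\alpha,E)\mapsto(\alpha+\varpi(E),E)$ and has the intersection property has an invariant torus that is a graph over $\mathbb T^2$.

## 3. A slow channel at the boundary of the bubble

**Proposition 1.** *Let $p$ be an exposed supercritical Hopf-one point of $g$, of period $q$, and let $\mathcal U$ be a neighborhood of $g$. There are an integer $r$ and a $C^r$-open set $\mathcal U'\subset\mathcal U$, contained in $\mathcal B$ if $q=1$, with the following property. For every even $k\ge4$, some $g_*\in\mathcal U'$ has a Hopf-one point $p_*$ such that:*

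*(a) the $g_*^{\,q}$-orbit of $p_*$ lies in $N$ and has more than one point;*

*(b) near $p_*$ the return map is $\Phi_X$, where $h=O_k$ is a polynomial and the coefficient of $s^k$ in $h$ is positive;*

*(c) the half-axis $\{w=0,\ s>0\}$ contains escaping points arbitrarily close to $p_*$.*

The proof occupies §§3.1–3.3. Each perturbation has the form $g\circ K$, with $K$ supported near $p$, and replaces $G$ by $G\circ K$. We modify a field (5) on a ball by cutting off the changes of $H$ and $\Omega$ near the boundary of the ball.

### 3.1 Opening the bubble

After a small local rotation of $w$, the multiplier $\lambda$ is not a root of unity. By Lemmas 3 and 1, we may then assume that $G=\Phi_X$ on a small ball inside $N_0$, and that $p$ is still exposed. Here $h=a_1s^2+a_2I+\cdots$. We take the ball so small that $h_I>0$ on it, and $s\,h_s(s,0)>0$ for $s\neq0$.

The forward images of the half-axis $s>0$ form a curve issuing from $p$. By Lemma 1(i), this curve cannot remain in $N_0$. Its first point on $\partial N_0$ has its backward orbit in $N$, and so escapes. Iterating backward gives an escaping point $(s_0,0)$ with $s_0>0$ well inside the ball. Shrinking $\mathcal U$ around the current map, we fix a ball $O$ around $(s_0,0)$ whose points escape for every map in $\mathcal U$.

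Now replace $H$ by $I(h-\kappa)$, with $\kappa>0$ small, and put $E=-H=I(\kappa-h)$. In the $(s,I)$ half-plane there are two saddles $(s_\pm,0)$, with $s_-<0<s_+<s_0$. They are joined by a segment of the axis and by the arc $\Gamma=\{h=\kappa\}$, along which $s$ increases. Near this cycle the level curves behave as follows.

- For small $E>0$ they are closed, and correspond to invariant tori.
- For small $E<0$ they lie in $\{h>\kappa\}$, where $\dot s=h-\kappa+Ih_I>0$. They follow $\Gamma$, pass the saddle $(s_+,0)$, and reach $s=s_0$ with $I=O(|E|)$. The time needed tends to infinity as $E\to0^-$.

For small $E>0$, let $\tau(E)$ be the period of the level curve and $\Theta(E)$ the increment of $\theta$ in one period. Then

$$
\tau(E)=-A(E)\log E+A_1(E),\qquad \Theta(E)=-B(E)\log E+B_1(E),
\tag{6}
$$

where $A,A_1,B,B_1$ are analytic at $E=0$ and $A(0)>0$.

To see this, use the coordinates $(I,\kappa-h)$ near a saddle. Their product is $E$, and $dt=-dI/(Ih_s)$. So the passage contributes an integral $\int F(I,E/I)\,dI/I$ with $F$ analytic. The diagonal terms of the power series of $F$ give the logarithm, and the other terms are analytic in $E$. The passages between the saddles are analytic too. From now on $A=A(0)$ and $B=B(0)$.

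In angle variables, $G$ translates each torus by $\varpi(E)=(1/\tau,\ \Theta/(2\pi\tau))$. Add $\epsilon_1+\epsilon_2E$ to $\Omega$. This adds $\epsilon_1$ to $B/A$, and $-\epsilon_2(1/\tau)''/(2\pi)$ to $\det(\varpi',\varpi'')$. By (6), $1/\tau$ is not affine. So there are arbitrarily small $\epsilon_1,\epsilon_2$ for which

- $B/(2\pi A)$ is irrational, and
- $\det(\varpi',\varpi'')\ne0$ on some interval of $E$.

The tori bound solid tori, so nearby volume-preserving maps have the intersection property. If $q=1$, the KAM theorem shows that the current map lies in $\mathcal B$. Let $\mathcal U'$ be a $C^r$-open ball around it, contained in $\mathcal U$, and also in $\mathcal B$ if $q=1$.

### 3.2 The return map

Take the section $s=0$ through $\Gamma$. Describe a nearby point by $E$, by the flow time $t$ from the section, and by the angle $\theta$ at which its flow line crosses the section. Put $\varphi=\theta+(B/A)t$, and consider the box

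$$
D=\{|E|<E_0,\ |t|<\tfrac12\},
$$

with $E_0$ small. Its volume element is $dE\,dt\,d\varphi$. A $G$-orbit with $E>0$ visits $D$ at most once per turn.

For each large integer $M$, choose $\eta=\eta_M$ with $\tau(\eta)=M$, so that $\eta\to0$. By (6),

$$
\Theta(\eta_M)=(B/A)M+\text{const}+o(1).
$$

We restrict to a sequence of $M$ along which this tends to $0$ modulo $2\pi$.

Set $u=E/\eta$. Near the circle $\mathcal C=\{u=1,\ t=0\}$, the first return to $D$ is

$$
G^M(u,t,\varphi)=\big(u,\ t+\Delta_1(u),\ \varphi+\Delta_2(u)\big),
$$

where

$$
\Delta_1(u)=M-\tau(\eta u),\qquad \Delta_2(u)=\Theta(\eta u)+(B/A)\Delta_1(u)\pmod{2\pi}.
$$

We have $\Delta_1(1)=0$. Since $\eta\log\eta\to0$, (6) gives

$$
\Delta_1\to A\log u,\qquad \Delta_2\to0\qquad\text{in }C^\infty\text{ near }u=1 .
\tag{7}
$$

Thus the twist is of order one in $t$ and arbitrarily small in $\varphi$. This is what allows a small perturbation to cancel the drift in $\varphi$ to high order.

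### 3.3 Shearing functions

Fix an even $k\ge4$ and a small $\delta>0$. Let $v(\varphi)=\delta\sin^k(\varphi/2)$, and let $\gamma$ be the time-one map of $\dot\varphi=v(\varphi)$. Then $0<\gamma'<2$. Fix $\varphi_1\in(0,\pi)$ and a smooth function $\zeta$ supported in $(\varphi_1,\gamma(\varphi_1))$, with $0\le\zeta\le1$ and $\max\zeta=1$.

Let $\Xi(E,t)$ be a cutoff supported in $D$, independent of $\eta$, and equal to $1$ near $E=t=0$. Define $K_1,K_2,K_3$ as the time-one maps of three divergence-free fields:

1. the field in the $(E,t)$-plane with stream function $\eta\,\Xi\cdot(\tfrac12c_\eta t^2+2t\zeta(\varphi))$;
2. the field in the $(E,\varphi)$-plane with stream function $\Xi\cdot(E-\eta)v(\varphi)$;
3. the field $\Xi\,Q(t)\,\partial_\varphi$.

The number $c_\eta$ and the polynomial $Q$ are chosen below. With the appropriate signs, for bounded $u$ and small $t$ these maps are

$$
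\begin{aligned}
K_1&:\ u\mapsto u-c_\eta t-2\zeta(\varphi),\\
K_2&:\ (u,\varphi)\mapsto\big(1+(u-1)/\gamma'(\varphi),\ \gamma(\varphi)\big),\\
K_3&:\ \varphi\mapsto\varphi+Q(t).
\end{aligned}
$$

Put $K=K_3\circ K_2\circ K_1$. For the map $g\circ K$, the first return to $D$ is $R=G^M\circ K$.

*Local form.* Near $p_*=(1,0,0)$ we have $\zeta=0$ and $K_2=\mathrm{id}+O_k$. So, up to $O_k$, the map $R$ is the skew product

$$
u'=u-c_\eta t,\qquad t'=t+\Delta_1(u'),\qquad \varphi'=\varphi+Q(t)+\Delta_2(u').
$$

Its first two components form an area-preserving map $\Pi$ that fixes $(1,0)$, with trace $2-c_\eta\Delta_1'(1)$. Fix $\omega$ with $\omega/2\pi$ irrational, and choose $c_\eta$ to make this trace $2\cos\omega$. By (7), $c_\eta$ and $\Pi$ converge as $\eta\to0$.

Next choose polynomials $Q(t)$ and $U(u,t)$ of degree less than $k$, with $U(1,0)=0$, such that

$$
Q(t)+\Delta_2(u')=U\circ\Pi-U+O_k .
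\tag{8}
$$

The linear operator $(Q,U)\mapsto Q-U\circ\Pi+U$ maps onto the $(k-1)$-jets at $(1,0)$, for the following reason. It is triangular with respect to degree. In a complex coordinate $w$ that diagonalizes $D\Pi$, the terms of degree $j$ in $U$ supply every monomial of degree $j$ except $|w|^j$, for even $j$. That monomial is supplied by $t^j$, whose average over the circles $|w|=\text{const}$ is positive.

The same argument applies to the limit of $\Pi$. So the operators have uniformly bounded right inverses, and by (7) we can take $Q\to0$.

In the original coordinates, $K_2$ is $O(\delta)$-close to the identity in $C^r$, uniformly in $\eta$. For fixed $\delta$, the maps $K_1$ and $K_3$ tend to the identity as $\eta\to0$. Choosing first $\delta$ and then $\eta$, we obtain $g\circ K\in\mathcal U'$. We now keep both fixed.

At the fixed point of $\Pi$, (8) reads $Q(0)+\Delta_2(1)=0$. Hence $R$ acts on $\mathcal C$ by $\varphi\mapsto\gamma(\varphi)$ wherever $\zeta=0$. In particular $p_*$ is periodic, of period $qM$, and (a) holds.

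Let $s=\varphi-U(u,t)$, and let $w$ be a Birkhoff coordinate for $\Pi$ up to order $k$, scaled so that $(s,w)$ preserves volume. By (8), $R=\Phi_{\Omega\partial_\theta}+O_k$ for some polynomial $\Omega(I)$. On the invariant arc $\mathcal C=\{w=0\}$, the return map is $s\mapsto s+\delta2^{-k}s^k+\cdots$.

*The exit.* The points of $\mathcal C$ with $\varphi\in[\varphi_1,\gamma(\varphi_1)]$ converge to $p_*$ along $\mathcal C$ under backward iteration of $R$. Their images under $K$ have $t=0$ and

$$
E=\eta\big(1-2\zeta(\varphi)/\gamma'(\varphi)\big).
$$

This is positive at $\varphi_1$ and negative where $\zeta=1$. So there is an interval of $\varphi$ on which $E<0$, with $E\to0$ at one end.

The corresponding orbits never return to $D$ before reaching $s=s_0$, where $s$ is the coordinate of §3.1. Their flow time to $s=s_0$ is continuous in $\varphi$ and tends to infinity at that end of the interval. It therefore takes arbitrarily large integer values. For those values an iterate lands in $O$. Thus a point of $\mathcal C$ on the outgoing side of $p_*$ escapes.

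Finally, apply Lemma 3 at $p_*$, keeping $\mathcal C$ invariant and taking $l>k+1$. Take the support so small that it misses the finite escaping orbit just found. Then (b) holds. Points of the positive half-axis still move away from $p_*$, so the backward iterates of the escaping point give (c). This proves Proposition 1. ∎

### 3.4 Local dynamics near the new periodic orbit

**Proposition 2.** *Under the hypotheses of Proposition 1, there is $V>0$ with the following property. For every $T$, some $\tilde g\in\mathcal U'$ has $S_{\tilde g}(T)>V$ and has an exposed supercritical Hopf-one point satisfying Proposition 1(a).*

*Proof.* Take $k>r$ in Proposition 1, and use the coordinates at $p_*$. Choose an escaping point $(s_0,0)$ so close to $p_*$ that $h(s,0)>0$ for $0<s\le2s_0$. Let $O_*$ be a ball around it whose points escape for all maps $C^0$-close to $g_*$.

Let $\Xi$ be a nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Replace $h$ by

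$$
h_\vartheta=\Big[1-\Xi\Big(\frac{s^2+I}{\rho^2}\Big)\Big]h+\vartheta\,(s^2+I).
$$

The cutoff changes the vector field by $O(\rho^{k-r})$ in $C^r$. Fix $\rho\ll s_0$ small. For all small $\vartheta>0$, the resulting map $\tilde g$ is in $\mathcal U'$, and the points of $O_*$ escape.

*The new point is exposed.* Near $p_*$ we have $H=\vartheta I(s^2+I)$, so $p_*$ is supercritical. Since $\dot s\ge2\vartheta I$ and $H$ is conserved, a backward orbit that stays in a small ball lies on the half-axis $s\ge0$. The backward iterates of $(s_0,0)$ escape and converge to $p_*$ along this half-axis. Choosing $\partial N_0$ through one of them shows that $p_*$ is exposed.

*The trapped volume.* Choose $I_1\le\rho^2/2$ so small that $h>0$ and $\partial_I(Ih)>0$ on the tube $\{\rho/4\le s\le2s_0,\ I\le I_1\}$. On this tube the new field has

$$
\dot s=\partial_I(Ih_\vartheta)\ge\vartheta(s^2+2I),
$$

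with equality for $s\le\rho/2$. On the side $I=I_1$ we have $H\ge c_1\vartheta$, where $c_1=I_1\rho^2/16$.

So the level curves $0<H<c_1\vartheta$ run through the whole tube. They need a time at least $2T_\vartheta$ to go from $s=\rho/4$ to $s=\rho/2$, where $T_\vartheta=1/(16\vartheta\rho)$. They reach $s=s_0$ with $I=O(\vartheta)$.

Let $\xi$ be the flow time to $s=s_0$. There is $d\in(0,\frac12)$, independent of $\vartheta$, such that the points of these curves with $|\xi|<d$ lie in $O_*$. Consider the points of these curves that crossed $s=\rho/4$ less than $T_\vartheta$ ago and have $\operatorname{dist}(\xi,\mathbb Z)<d$. They stay in $W$ for at least $T_\vartheta$ iterates, later land in $O_*$, and escape. Their volume is at least

$$
2\pi\cdot c_1\vartheta\cdot2d\,(T_\vartheta-2)\ \longrightarrow\ \frac{\pi c_1d}{4\rho}\qquad(\vartheta\to0).
$$

Since $T_\vartheta\to\infty$, any smaller positive $V$ works. ∎

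## 4. Diffusion in the presence of a bubble

### 4.1 Generic families

Families are indexed by a compact interval $J$ and carry the $C^\infty$ topology in the phase variables and the parameter.

**Theorem 1.** *Let $(f_\varepsilon)_{\varepsilon\in J}$ be a smooth family in $\mathcal D$. Suppose that at an interior parameter it unfolds transversally an FPAM that is an exposed supercritical Hopf-one point. Let $r_T>0$ tend to $0$.*

*Then $f$ has an open neighborhood $\mathcal F$ in the space of families, in which the bifurcation persists at a parameter $\varepsilon_*(g)$, and there is a residual set $\mathcal R\subset\mathcal F$ with the following property. For $g\in\mathcal R$, every neighborhood of $\varepsilon_*(g)$ contains uncountably many $\varepsilon$ such that $g_\varepsilon$ has a bubble and, for every ensemble,*

$$
\limsup_{T\to\infty}\frac{S_{g_\varepsilon}(T)}{r_T}=\infty,\qquad
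\limsup_{T\to\infty}\frac{\sigma_T}{T\sqrt{r_T}}=\infty .
$$

*Proof.* Take $\mathcal F$ from Lemma 1. Call an interior parameter $\varepsilon$ a *seed* of $g$ if $g_\varepsilon\in\mathcal B$ and $g_\varepsilon$ has an exposed supercritical Hopf-one point, of any period, that is unfolded transversally. By Lemma 1, seeds persist and move continuously. For $\ell\in\mathbb N$ consider the open condition

$$
S_{g_\varepsilon}(T)>\ell\,r_T\quad\text{for some }T\ge\ell .
\tag{9}
$$

*Perturbation step.* Let $\varepsilon_1$ be either a seed of $g$ or $\varepsilon_*(g)$, and let $p$ be the corresponding point. Apply Proposition 2 to $g_{\varepsilon_1}$, with $T\ge\ell$ so large that $\ell r_T<V$. This gives an arbitrarily close map $\tilde g_{\varepsilon_1}\in\mathcal B$ that satisfies (9) and has a new exposed point $p_*$.

Extend it to the family $\tilde g_\varepsilon=\tilde g_{\varepsilon_1}\circ g_{\varepsilon_1}^{-1}\circ g_\varepsilon$. If necessary, compose with the time-$(\varepsilon-\varepsilon_1)$ map of a small divergence-free field supported near $p_*$, to make the unfolding transversal. Then $\varepsilon_1$ is a seed of $\tilde g$ satisfying (9).

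The old point $p$ also persists, at some parameter $\varepsilon_2$ near $\varepsilon_1$. We have $\varepsilon_2\ne\varepsilon_1$, since otherwise Lemma 1(i) would contradict Proposition 1(a). If $\varepsilon_1$ was a seed of $g$, then $\varepsilon_2$ is a second seed of $\tilde g$.

*Baire argument.* For an open interval $Y$ with rational endpoints, let $\mathcal S_Y$ be the set of families with a seed in $Y$. Let $\mathcal S_{Y,\ell}$ be the set of families with two distinct seeds in $Y$, one of which satisfies (9). Both sets are open, and the perturbation step shows that $\mathcal S_{Y,\ell}$ is dense in $\mathcal S_Y$. The same step shows that the open set $\mathcal S'_\ell$ of families with a seed within $1/\ell$ of $\varepsilon_*(g)$ is dense in $\mathcal F$. Hence

$$
\mathcal R=\bigcap_\ell\mathcal S'_\ell\ \cap\ \bigcap_{Y,\ell}\Big(\mathcal S_{Y,\ell}\cup(\mathcal F\setminus\overline{\mathcal S_Y})\Big)
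$$

is residual.

Let $g\in\mathcal R$, and let $\Sigma\subset J$ be the closure of its set of seeds. Then $\Sigma$ contains $\varepsilon_*(g)$ and has no isolated points. For each $\ell$, the parameters with $g_\varepsilon\in\mathcal B$ that satisfy (9) form an open dense subset of $\Sigma$. Their intersection over $\ell$ is a dense $G_\delta$ subset of a perfect set, so it is uncountable in every neighborhood of $\varepsilon_*(g)$. These parameters satisfy the first limit, and (3) gives the second. ∎

Taking $r_T=1/\log T$ for $T\ge2$ and using Lemma 2 gives the following.

**Corollary 1.** *Under the hypotheses of Lemma 2, a generic smooth family near (1) has uncountably many parameters, accumulating at its Hopf-one bifurcation, at which there is a bubble and*

$$
\limsup_{T\to\infty}\frac{\log\sigma_T}{\log T}=1 .
$$

*At these parameters no bound $\mathcal P(t)=O(t^{-b})$ with $b>2$ holds.*

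### 4.2 Real-analytic maps

**Theorem 2.** *Let $f\in\mathcal D$ be real-analytic, with an FPAM that is an exposed supercritical Hopf-one point; for example, the map $f_n$ of Lemma 2 with analytic $\psi$. Let $b\in(2,3)$. Every $C^\infty$ neighborhood of $f$ contains a real-analytic map $g\in\mathcal D$ that has a bubble and satisfies, for every ensemble and all large $T$,*

$$
S_g(T)\ge c\,T^{2-b},\qquad \sigma_T\ge c\,T^{2-b/2},
$$

*with a constant $c>0$ that may depend on $g$ and the ensemble.*

*Proof.* Take $g_*$ from Proposition 1, with $3/(k-1)\le b-2$. By Appendix B, there are analytic $g\in\mathcal U'$ arbitrarily close to $g_*$ that have the same $(2k-1)$-jets along the orbit of $p_*$. The return map $G$ of $g$ then satisfies, on a fixed ball,

$$
|G-\Phi_X|\le\epsilon\,|(s,w)|^{2k},
$$

with $\epsilon$ as small as we wish. It remains to show that orbits near the axis still reach the exit.

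Choose a small $c_0>0$, an escaping point $(s_0,0)$ with $s_0$ small, and a ball $O_*$ around it as in §3.4. On the cone $\{0<s\le2s_0,\ |w|\le c_0s\}$, Proposition 1(b) gives

$$
h\asymp H_I\asymp s^k,\qquad h_s>0,\qquad H_{II}=O(s^{k-2}),\qquad|\nabla H|=O(s^{k+1}).
$$

So the flow increases $s$ at a rate comparable to $s^k$ and does not increase $|w|$.

Let $\xi=\int_s^{2s_0}ds/H_I$, taken along a level curve of $H$, be the flow time to $s=2s_0$. Put $\xi_*=\xi(s_0,0)$, which is large. In the variables $(s,H)$,

$$
\partial_s\xi=O(s^{-k}),\qquad \partial_H\xi=-\int_s^{2s_0}\frac{H_{II}}{H_I^3}\,ds=O(s^{-2k-1}).
$$

Hence $|\nabla\xi|=O(s^{-k})$ in the variables $(s,w)$.

For small $\epsilon$, and as long as $\xi>2$, the map $G$ keeps points in the cone and increases $s$ by an amount comparable to $s^k$. Thus $\sum_i s_i^k$ is bounded along orbits. Also

$$
\xi\circ G=\xi-1+O(\epsilon s^k),\qquad H\circ G=H+O(\epsilon s^k).
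$$

After any number $i$ of such steps, $\xi$ has therefore decreased by $i+O(\epsilon)$, and $H$ has changed by $O(\epsilon)$.

Choose $d\in(0,\frac12)$ so that the points of the cone with $|\xi-\xi_*|<2d$ and $H<2d$ lie in $O_*$. Then take $\epsilon\ll d$. For a small constant $c_2$ and all small $\rho$, the set

$$
\{\rho\le s\le2\rho,\quad 0<H<c_2\rho^{k+2},\quad \operatorname{dist}(\xi-\xi_*,\mathbb Z)<d\}
$$

lies in the cone. Its points reach $O_*$ after a number of returns comparable to $\rho^{1-k}$, and then escape. Its volume is comparable to $\rho^{k+2}\rho^{1-k}=\rho^3$. Hence $S_g(T)\ge cT^{-3/(k-1)}$, and (3) completes the proof. ∎

### 4.3 Exact exponents in the three-shear family

We now return to (1), without perturbing it. Let $j\ge1$, and suppose that $\psi(z)=a z^{2j}+O(z^{2j+1})$ with $a>0$. An example, equal to $z$ plus a trigonometric polynomial, is

$$
\psi(z)=\sin^{2j}\pi z+\frac{\int_0^z\sin^{2j}\pi\tau\,d\tau}{\int_0^1\sin^{2j}\pi\tau\,d\tau}.
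$$

Choose $z_W\le\frac18$ such that $\frac12az^{2j}\le\psi(z)\le\frac18$ for $|z|\le z_W$. Put

$$
F(x,y)=\varepsilon(\cos2\pi x-\beta\sin2\pi y)-n,\qquad
W=\{|x|\le\tfrac14,\ |z|\le z_W,\ |F|\le\tfrac14\}.
$$

For $\mu=0$, the curve $\{z=0,\ F=0\}$ consists of FPAM.

**Theorem 3.** *Suppose that $|\varepsilon-n|<\varepsilon\beta$ and $0<\pi^2\varepsilon\beta\nu<1$. There are $c,C,T_0>0$ such that, for $|\mu|\le\frac18$,*

$$
c\,T^{-1/j}\le S(T)\le C\,T^{-1/j}\qquad\text{for }T_0\le T\le c/|\mu| .
$$

*For $\mu=0$ this holds for all $T\ge T_0$, and almost every point escapes. In that case $b=2+1/j$, and $\sigma_T\ge c'T^{2-b/2}$ for every ensemble and all large $T$. For $j\ge2$ this is superdiffusive.*

*Proof.* Let $S^+(T)$ be the volume of all points that stay in $W$ up to time $T$, so that $S(T)=S^+(T)-S^+(\infty)$. We subtract $n$ from $z$ at each step.

*Upper bound.* Let $|\mu|T\le1$. Summing the $x$-equation along an orbit that stays in $W$ gives

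$$
\tfrac12a\sum_{t=1}^Tz_t^{2j}\le\tfrac12+|\mu|T\le\tfrac32 .
$$

So $|z_t|\le\rho:=C_1T^{-1/(2j)}$ for all but $T/4$ of these times. For at least $T/2-1$ values of $t$, both $|z_t|$ and $|z_{t+1}|$ are at most $\rho$, and then $|F(x_t,y_t)|\le2\rho$.

The gradient of $F$ vanishes in $|x|\le\frac14$ only at $(0,\pm\frac14)$, where $F\neq0$ by hypothesis. Hence $\{|z|\le\rho,\ |F|\le2\rho\}\cap W$ has volume $O(\rho^2)$. Counting visits to this set and using volume preservation gives $S^+(T)\le CT^{-1/j}$. In particular $S^+(\infty)=O(|\mu|^{1/j})$.

*Lower bound.* For fixed $x$ near $0$, the area-preserving map $(y,z)\mapsto(y',z')$ has a fixed point $(y_*(x),0)$ with $F(x,y_*)=0$ and $\cos2\pi y_*>0$. Its trace is $2-4\pi^2\varepsilon\beta\nu\cos2\pi y_*(x)$, which lies in $(-2,2)$ and is not constant. Choose an interval of $x$ on which there is no resonance of order at most $2j+2$.

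Let $w$ be a complex linear coordinate centered at this fixed point, smooth in $x$, in which the linear part is $w\mapsto\lambda(x)w$. The Birkhoff normal form gives a smooth function $\mathcal I_0(x,y,z)=|w|^2+O(|w|^3)$ that the map with frozen $x$ conserves up to $O(|w|^{2j+2})$.

Suppose that $|w|\le\rho$ and $|\mu|\le\rho^{2j}$. Then

$$
x'-x=\mu\sin2\pi y_*(x)+a\,z'^{\,2j}+O(\rho^{2j+1}).
$$

The derivative $\partial_x\mathcal I_0$ at fixed $(y,z)$ is linear in $w,\bar w$ up to $O(|w|^2)$. Therefore

$$
\mathcal I_0\circ f_\varepsilon-\mathcal I_0=\mu\,\ell_1+\ell_{2j+1}+O(\rho^{2j+2}),
$$

where $\ell_i$ is homogeneous of degree $i$ in $(w,\bar w)$, with coefficients smooth in $x$.

These degrees are odd, so no monomial is resonant. We can solve $q_i(x,\lambda w)-q_i(x,w)=-\ell_i$ with $q_i$ homogeneous of degree $i$. The function $\mathcal I=\mathcal I_0+\mu q_1+q_{2j+1}$ satisfies

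$$
\mathcal I=|w|^2+O(\rho^3),\qquad \mathcal I\circ f_\varepsilon-\mathcal I=O(\rho^{2j+2}),
$$

while $x'-x=O(\rho^{2j})$.

Consequently an orbit starting with $|w|\le\rho/4$, and with $x$ in the middle third of the interval, keeps $|w|\le\rho$ and stays in $W$ for $c_1\rho^{-2j}$ iterates. These initial points have volume comparable to $\rho^2$. Taking $\rho^{2j}=c_1/T$ gives $S^+(T)\ge c_2T^{-1/j}$ for $T_0\le T\le c_1/|\mu|$.

If $|\mu|T$ is small enough, $S^+(\infty)$ is less than half of this bound. The statement on $\sigma_T$ follows from (3). ∎

For comparison, the decay at a nondegenerate bifurcation is much faster.

**Proposition 3.** *Let $W$ be a sufficiently small neighborhood of a supercritical Hopf-one fixed point, such as the one in Lemma 2. Then $S(T)\asymp T^{-3}$, that is, $b=5$.*

*Proof.* Put the fixed point at the origin. By (4), an orbit $p_t$ in $W$ satisfies

$$
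L(p_{t+1})-L(p_t)\ge c|p_t|^2\ge c'L(p_t)^2.
$$

So $1/L$ decreases by at least a constant at each step in which $L$ keeps its sign. If the orbit stays for $3T$ steps, this forces $|L(p_t)|\le C/T$ for $T\le t\le2T$. Hence $\sum_{T\le t<2T}|p_t|^2\le C'/T$, and half of these points lie in a ball of radius $O(1/T)$. Volume preservation gives the upper bound, and shows that almost every point escapes.

Conversely, $|g(p)|\le|p|+C|p|^2$ in the coordinates $(s,w)$. So a ball of radius $c/T$ stays in $W$ for $T$ steps. ∎

## 5. Discussion and conclusions

Slow trapping and the failure of normal diffusion near a Hopf-one accelerator mode are not only finite-time effects. They occur, together with a bubble, in generic families (Theorem 1) and in real-analytic maps (Theorem 2). The inequality $\chi\ge2-b/2$, one half of Karney's relation [Kar83], follows from (3) whenever $b$ exists. Corollary 1 also shows that no exponent $b>2$ can describe all the parameters near the bifurcation in a generic family.

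The results have the following limits.

- Theorems 1 and 2 concern perturbations of (1), and Theorem 3 uses a function $\psi$ that is not odd. None of them decides the asymptotics at the three parameters $\varepsilon>1$ simulated in [MMSV].
- We verified exposure for (1) only for small $W$. For the larger box of [MMSV] it is a hypothesis, consistent with their computation of the one-dimensional manifolds.
- The parameter set in Theorem 1 may have measure zero. The channels of §3 may also be far too thin to be seen in a simulation.
- The bounds on $\sigma_T$ are lower bounds, valid for every ensemble. We do not prove that the escaping orbits form one ergodic component or have zero drift. An ensemble that contains other accelerating islands may spread ballistically for that simpler reason. The estimates on $S(T)$ do not depend on this issue.

The main remaining problems are to treat Lebesgue-typical parameters and to bound $\sigma_T$ from above. The second seems to require control of the whole chaotic region.

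## Appendix A. Proof of Lemma 3

Fix $r$ and $l>r$. It suffices to make the perturbation arbitrarily $C^r$-small.

*Normal form.* Suppose that $G=\Phi_X+O_j$ in volume-preserving coordinates, with $j\ge2$. Then

$$
\Phi_X^{-1}\circ G=\mathrm{id}+Y+O_{j+1},
$$

where $Y$ is homogeneous of degree $j$ and divergence-free. Split $Y$ into its average over the rotations of $w$ and a remainder.

Since $\lambda$ is not a root of unity, the remainder equals $Z-DG(p)^*Z$ for a divergence-free field $Z$ of degree $j$. It is removed by conjugating with the time-one map of $Z$ or $-Z$. The average has the form (5) and commutes with the linear part, so it can be added to $X$.

By induction, $G=\Phi_X+O_l$. Step $j$ leaves lower degrees unchanged, which proves (a).

If $w=w_*(s)$ is an invariant curve, comparing lowest-order terms and using $\lambda\ne1$ gives $w_*=O(s^l)$. The volume-preserving change $w\mapsto w-w_*(s)$ straightens the curve and affects only the remainder.

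*Cutoff.* Write $\mathbf x=(s,w)$ and $K^0=G^{-1}\circ\Phi_X=\mathrm{id}+O_l$. The maps $K^0(\alpha\mathbf x)/\alpha$, for $0\le\alpha\le1$, form a smooth volume-preserving isotopy from the identity to $K^0$. It is generated by divergence-free fields $Y_\alpha=O_l$. These satisfy $Y_\alpha=\operatorname{curl}\mathbf A_\alpha$, where

$$
\mathbf A_\alpha(\mathbf x)=\int_0^1\tau\,Y_\alpha(\tau\mathbf x)\times\mathbf x\;d\tau=O_{l+1}.
$$

Multiply $\mathbf A_\alpha$ by a cutoff at scale $\rho$ and take the curl. The new field has $C^r$ norm $O(\rho^{l-r})$ and is $O(|\mathbf x|^l)$ uniformly in $\rho$. Its time-one map $K$ equals $K^0$ near $p$, so $G\circ K=\Phi_X$ there, and (c) holds.

If the axis is invariant, then $Y_\alpha$ is tangent to it and $\mathbf A_\alpha$ vanishes on it. The new field is then tangent to the axis too, which proves (b). ∎

## Appendix B. Analytic approximation with prescribed jets

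By construction, $g_*=f\circ K$, where $K$ is a composition of time-one maps of smooth, possibly time-dependent, divergence-free fields on $\mathbb T^3$. Truncating their Fourier series in the space variables gives real-analytic volume-preserving diffeomorphisms $K^{(i)}\to K$ in $C^\infty$.

Fix a finite set of points and an order $l$. Every collection of divergence-free $l$-jets at these points is realized by a smooth divergence-free field, by cutting off vector potentials. Trigonometric divergence-free fields are dense, and the space of jets is finite-dimensional. So there are trigonometric divergence-free fields $Y_1,\dots,Y_m$ whose jets form a basis of that space.

The map that sends $\alpha\in\mathbb R^m$ to the jets of $K\circ\Phi_{\sum\alpha_jY_j}$ is therefore a local diffeomorphism at $0$ into the manifold of volume-preserving jets. The corresponding maps for $K^{(i)}$ converge to it in $C^1$. Hence there are $\alpha^{(i)}\to0$ such that the analytic maps

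$$
f\circ K^{(i)}\circ\Phi_{\sum\alpha_j^{(i)}Y_j}
$$

have the same $l$-jets as $g_*$ at the given points. These maps converge to $g_*$ in $C^\infty$. ∎
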